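\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\lens}{lens}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\dist}{dist}

\title{The bulk burning velocity of the curvature $G$-equation\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The curvature $G$-equation need not homogenize in three-dimensional incompressible flows. Different parts of a front can run at different speeds, and then no corrector exists. This leaves open whether the turbulent burning velocity exists in the volume-averaged sense of Kerstein, Ashurst and Williams. We prove that it does for every Kupka--Smale periodic flow without stagnation points, and hence for a generic such flow. The result holds at any flow intensity and Markstein diffusivity, for all but countably many laminar speeds. In fact, the front has an asymptotic speed at almost every point. We also construct a smooth mean-zero flow without stagnation points for which the averaged burning velocity does not exist, so that the rescaled solutions do not even converge weakly.
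\end{abstract}

\noindent\textbf{MSC codes.} 35B27, 35B40, 35D40, 37C20, 80A25

\section{Introduction}\label{sec:introduction}

\subsection{Settings and motivations}

Let $V$ be a smooth divergence-free vector field on $\T^3=\R^3/\mathbb{Z}^3$, and let $p\in\R^3$ be a unit vector. We study the viscosity solution $G=G^a$ to the curvature $G$-equation
\begin{equation}\label{eq:G}
\begin{cases}
G_t+\left(a-d\,\mathrm{div}\frac{DG}{|DG|}\right)_+|DG|+V(x)\cdot DG=0 &\text{in }\R^3\times(0,\infty),\\
G(x,0)=p\cdot x &\text{on }\R^3.
\end{cases}
\end{equation}
The set $\{G<0\}$ is the burnt region, $a>0$ is the laminar flame speed, and $d>0$ is the Markstein diffusivity. The function
\[
w^a(x,t):=p\cdot x-G^a(x,t)
\]
is periodic in $x$ and measures the advance of the front.

The rescaled solutions $G^\varepsilon(x,t)=\varepsilon G(x/\varepsilon,t/\varepsilon)$ converge locally uniformly exactly when $w^a(\cdot,t)/t$ converges uniformly to a constant. This can fail in three dimensions \cite{MMTXY}. The quantity measured in combustion, however, is an average. Following Kerstein, Ashurst and Williams \cite{KAW88}, set
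\[
S(t):=\frac1t\int_{\T^3}w^a(x,t)\,dx.
\]
For a mean-zero flow, $S(t)$ is the time average of the bulk burning rate. We call $\lim_{t\to\infty}S(t)$ the \emph{bulk burning velocity}. The question whether it exists was raised in \cite{KAW88}, and it is recorded for $G$-equations with a general local burning law in \cite[Section 1.2]{XYR24}. This paper addresses the question for \eqref{eq:G}.

\subsection{Literature overview}

When $d=0$, the $G$-equation homogenizes for all periodic incompressible flows \cite{CNS11,XY10}. When $d>0$, the equation is neither convex nor coercive. An effective burning velocity was obtained in \cite{GLXY} for two-dimensional cellular flows. Jang \cite{J24} proved that a geometric equation homogenizes whenever its cell problems have periodic solutions, and deduced full homogenization for those flows.

In three dimensions the cell problems need not be solvable. For mean curvature flow with a positive force, correctors exist under a coercivity condition \cite{LS05}. Without that condition a front can split into fingers \cite{CM14}, and its head and tail speeds are studied in \cite{GK20}. For \eqref{eq:G}, homogenization in a class of shear flows fails above a critical intensity \cite{MMTXY}. The behavior of more general three-dimensional flows is asked about in \cite[Question 3]{GLXY} and \cite[Question 2]{MMTXY}. Position-dependent speeds also occur for the strain $G$-equation \cite{C26}.

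These counterexamples separate the speeds at two points of the cell. They do not decide whether a typical point has a speed, or whether $S(t)$ converges. To our knowledge, neither a positive result for a general class of strong three-dimensional flows nor an example of divergence of $S(t)$ has appeared.

\subsection{A brief description of the proof of Theorem \ref{thm:main}}

We compare two laminar speeds $a<b$. Let $O_s$ be the open set on which $w^b$ eventually advances faster than a given speed $s$. The goal is to show that $w^a$ advances with speed at most $s$ outside $O_s$.

Burning cannot enlarge $O_s$. Together with incompressibility, this forces $O_s$ to be a union of invariant tubes with strictly convex cross-sections. For a Kupka--Smale flow, the boundary of a tube carries no closed orbit, a fact modeled on Mather's work \cite{M81}. An argument of Birkhoff \cite{B22} then shows that the flow alone transports nothing faster than $s$ outside $O_s$.

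The main difficulty is the cutoff. Where the front does not burn, raising $a$ to $b$ gives no room for a perturbation argument. We show that a front moving faster than the flow can nevertheless be thickened by a margin that decays exponentially behind its leading edge. Convolution by balls is used in \cite{CM14,J24}. Variable radii come from free boundary theory \cite{ACS96} and also appear in \cite{GK20}.

If $w^a$ were too fast outside $O_s$, we would obtain a sequence of fast traveling subsolutions. Each of them is valid only for a finite distance behind the leading edge. Their limit is valid all the way back, but we control it only away from the tubes. The margins let us join one member of the sequence to the limit, and the joined front enlarges $O_s$. This is a contradiction.

\subsection{Main results}

We consider smooth divergence-free fields $V$ on $\T^3$ with the following properties.
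\begin{itemize}
\item[(I)] $V$ has no zeros.
\item[(II)] Every closed orbit is hyperbolic, or is elliptic with multipliers that are not roots of unity.
\item[(III)] Stable and unstable manifolds of hyperbolic closed orbits meet transversally.
\end{itemize}
Condition (I) is open. By Robinson's Kupka--Smale theorem for conservative systems \cite{R70}, conditions (II) and (III) hold on a residual set of divergence-free fields in the $C^\infty$ topology. All three are unchanged when $V$ is replaced by $AV$ with $A>0$.

Define the lower semicontinuous function
\[
\overline H_a(x):=\liminf_{t\to\infty,\ y\to x}\frac{w^a(y,t)}{t}.
\]

\begin{theorem}\label{thm:main}
Suppose that $V$ satisfies (I)--(III), and fix $d>0$ and $p$. Then
\begin{equation}\label{eq:order}
\limsup_{t\to\infty}\frac{w^a(x,t)}t\le\overline H_b(x)\qquad\text{for all }x\in\T^3\text{ and }0<a<b.
\end{equation}
Consequently, for all but countably many $a>0$,
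\[
\lim_{t\to\infty}\frac{w^a(x,t)}t=\overline H_a(x)\quad\text{for a.e. }x,\qquad\text{and}\qquad\lim_{t\to\infty}S(t)=\int_{\T^3}\overline H_a\,dx.
\]
Moreover, $\overline H_a$ is constant along orbits of $V$. Each component of a set $\{\overline H_a>s\}\ne\T^3$ is bounded by one invariant Lipschitz torus, in which every orbit is dense.
\end{theorem}

We do not claim that $\overline H_a$ is constant. The theorem gives the following substitute for uniform homogenization.

\begin{corollary}\label{cor:weak}
For the same values of $a$, all $t>0$ and all $1\le q<\infty$,
\[
G^\varepsilon(x,t)-p\cdot x+t\,\overline H_a(x/\varepsilon)\to0\quad\text{in }L^q_{\mathrm{loc}}(\R^3)\text{ as }\varepsilon\to0.
\]
In particular, $G^\varepsilon(\cdot,t)$ converges weakly to $p\cdot x-t\int_{\T^3}\overline H_a$.
\end{corollary}

For arbitrary smooth flows the answer is negative, on an open set of parameters.

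\begin{theorem}\label{thm:example}
For every $\lambda>0$ there is $\kappa>0$ with the following property. Given $N>1$, there exist a smooth, mean-zero, divergence-free field $V$ on $\T^3$ without zeros and a number $A_0$ such that, whenever $a\le\lambda d$ and $A\ge A_0(a+d)$, the solution to \eqref{eq:G} with the flow $AV$ and $p=e_3$ satisfies
\[
\liminf_{t\to\infty}S(t)\le\frac{\kappa A}{N},\qquad\limsup_{t\to\infty}S(t)\ge\kappa A.
\]
In particular, $G^\varepsilon(\cdot,t)$ has no weak limit for any $t>0$.
\end{theorem}

We leave open the case of generic flows with stagnation points, the case of nonplanar initial data, and whether exceptional values of $a$ occur in Theorem \ref{thm:main}.

\subsection*{Organization of the paper}

Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:weak}. Section \ref{sec:example} contains the construction for Theorem \ref{thm:example}.

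\subsection*{Notations and conventions}
\begin{itemize}
\item[$\cdot$] $\Phi_t$ is the flow of $V$. Objects on $\T^3$ are identified with their periodic lifts.
\item[$\cdot$] $B_r(x)$ is an open ball, and $\D_r$ is the open disc of radius $r$ about $0$ in $\R^2$.
\item[$\cdot$] $\Delta_1\phi=\mathrm{tr}\{(I-\hat q\otimes\hat q)D^2\phi\}$ with $\hat q=D\phi/|D\phi|$.
\item[$\cdot$] $\cB_a[\phi]=\cB_a(D\phi,D^2\phi)=(a|D\phi|+d\Delta_1\phi)_+$.
\item[$\cdot$] A continuum is a nonempty compact connected set.
\item[$\cdot$] The hypograph of a function $v$ is $\{(x,\ell):\ell\le v(x)\}$.
\end{itemize}
Constants $C$ may change from line to line. Differential inequalities are understood in the viscosity sense.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The function $u^a:=-G^a=w^a-p\cdot x$ solves
\begin{equation}\label{eq:u}
u_t+V\cdot Du=\cB_a[u].
\end{equation}
We use the standard theory of geometric equations \cite{CIL92,G06}: comparison, stability under half-relaxed limits, and invariance under nondecreasing relabelings. In particular, the indicator of $\{u\ge\ell\}$ is a subsolution if $u$ is, and the indicator of $\{u>\ell\}$ is a supersolution if $u$ is.

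Let $C_0=a+\|V\|_\infty$. Comparison with $-p\cdot x\pm C_0t$ and with time translates gives $|u^a_t|\le C_0$. Hence, for each fixed $t$,
\begin{equation}\label{eq:stationary}
V\cdot Du^a-\cB_a[u^a]\ge-C_0\quad\text{in }\R^3.
\end{equation}
Since $\cB_a\ge0$, the function $u^a$ is nondecreasing along particle paths. Equivalently,
\begin{equation}\label{eq:transport}
w^a(\Phi_hx,t+h)\ge w^a(x,t)+\int_0^hp\cdot V(\Phi_\sigma x)\,d\sigma\qquad(h\ge0).
\end{equation}
For the rest of this section, assume (I)--(III), fix $0<a<b$, and fix $R$ with
\[
a<d/R<b.
\]

\subsection{Flow boxes and lenses}

At each $x_0\in\T^3$ we choose coordinates $(y,\sigma)\in\R^2\times\R$ centered at $x_0$, such that $V=\partial_\sigma$ and $Dy_1,Dy_2$ are orthonormal at $x_0$. Let $e=V(x_0)/|V(x_0)|$. By adding quadratic forms in $y$ to $y_1$ and $y_2$, we arrange that
\[
D^2y_i(e,e)+D^2y_i(e',e')=0\quad\text{at $x_0$, for all unit vectors }e'\perp e.
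\]
For a function $\psi(y)$, the quantities $|D\psi|$ and $\Delta_1\psi$ at $x_0$ then equal their Euclidean counterparts in the $y$-plane. We call these coordinates the \emph{chart at $x_0$}, and $\{\sigma=0\}$ its \emph{slice}. The charts have uniform size and uniformly bounded derivatives. The flux of $V$ through a slice is comparable to area. It is preserved by holonomy, that is, by following orbits from one slice to another.

For two nearby points $y_0\ne y_1$ in $\R^2$, let $\lens(y_0,y_1)$ be the intersection of the two open discs of radius $R$ whose boundaries contain $y_0$ and $y_1$. The next lemma is a quantitative form of the fact that a cutoff curvature motion fills convex hulls \cite{KS06}.

\begin{lemma}\label{lem:lens}
There are $\tau_0,C>0$ such that the following holds in every chart, for $0<\tau\le\tau_0$. Let $m\ge0$, and let $f$ be a real-valued lower semicontinuous function with $V\cdot Df-\cB_b[f]\ge-m$, where only test functions with nonzero gradient are required. Let $\Gamma\subset\overline\D_{\tau^3}$ be a continuum with $f\ge\ell$ on $\Gamma\times[-\tau,\tau]$. Then
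\[
f\ge\ell-Cm\tau\quad\text{on }\lens(y_0,y_1)\times\{0\},\quad\text{for all distinct }y_0,y_1\in\Gamma.
\]
\end{lemma}

\begin{proof}
With an arbitrarily small loss in $\ell$, we may replace $\Gamma$ by a path from $y_0$ to $y_1$ in $\D_{2\tau^3}$. Let $\bar y\in\lens(y_0,y_1)\setminus\Gamma$. Closing $\Gamma$ by either boundary arc of the lens gives two loops, whose winding numbers about $\bar y$ differ by one. Choose a loop with nonzero winding number, and let $\{|y-y_*|<R\}$ be the corresponding disc. Let $\Pi$ be the component of $\{|y-y_*|<R\}\setminus\Gamma$ containing $\bar y$. The winding number is constant on $\Pi$, so $\Pi\subset\D_{2\tau^3}$.

Set $\zeta=R-|y-y_*|-4\tau\sigma^2$ on $\overline\Pi\times[-\tau,\tau]$. Then $\zeta\le3\tau^3$, and $\zeta<0$ where $|\sigma|=\tau$. For small $\tau_0$,
\[
\cB_b[\zeta]-V\cdot D\zeta=b-d/R+O(\tau)\ge\beta:=\tfrac12(b-d/R).
\]
For $\epsilon>0$, the function $\phi=m\zeta/\beta-\epsilon/\zeta$ therefore satisfies $V\cdot D\phi-\cB_b[\phi]<-m$ on $\{\zeta>0\}$. The minimum of $f-\phi$ on this set is attained, necessarily at a point with $y\in\partial\Pi$, and so with $y\in\Gamma$. Thus $f(\bar y,0)\ge\ell-3m\tau^3/\beta-\epsilon/\zeta(\bar y,0)$. Let $\epsilon\to0$.
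\end{proof}

We call a small open set $\Omega\subset\R^2$ \emph{$R$-convex} if it contains the lens of any two of its points. Such a set is strictly convex, and its area is at least $C^{-1}(\mathrm{diam}\,\Omega)^3$. Each supporting line of $\Omega$ is tangent to a disc of radius $R$ containing $\Omega$, since otherwise a lens would cross that line.

\subsection{Saturated sets}

An open set $A\subset\T^3$ is \emph{saturated} if
\[
V\cdot D\phi\ge\cB_b[\phi]\quad\text{at }x
\]
whenever $x\notin A$, $\phi\in C^2$, $D\phi(x)\ne0$, and $\{\phi>\phi(x)\}\subset A$ near $x$. Strict superlevel sets of supersolutions of $V\cdot Df=\cB_b[f]$ are saturated.

The set $\{\phi>\phi(x)\}$ is connected in a suitable neighborhood of $x$. Hence an open set is saturated if and only if all its components are. The interior of any intersection of saturated sets is saturated, as one sees by making the contact strict and approximating the contact point. Every open set $A_0$ therefore has a smallest saturated superset $\sat(A_0)$, and
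\begin{equation}\label{eq:component}
U=\sat(A_0\cap U)\quad\text{for each component $U$ of }\sat(A_0).
\end{equation}

\begin{lemma}\label{lem:ignition}
\begin{itemize}
\item[(i)] The set $O_s:=\{\overline H_b>s\}$ is saturated for every $s\in\R$.
\item[(ii)] Let $A_0$ be open, and let $K\subset\sat(A_0)$ be compact and nonempty. There are a nonempty compact set $K_0\subset A_0$ and a constant $C$ such that
\[
\min_Kw^b(\cdot,t)\ge\min_{K_0}w^b(\cdot,t)-C\quad\text{for all }t\ge0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:stationary}, the lower relaxed limit $\overline H_b$ of $u^b(\cdot,t)/t$ is a supersolution of $V\cdot Df=\cB_b[f]$. This gives (i).

Suppose that (ii) fails, and let $K_j$ be a compact exhaustion of $A_0$. There are times $t_j$ with $\min_Kw^b(\cdot,t_j)\le m_j-j$, where $m_j=\min_{K_j}w^b(\cdot,t_j)$. By \eqref{eq:stationary}, the lower relaxed limit $f$ of $\tanh((u^b(\cdot,t_j)-m_j)/j)$ is a periodic supersolution of the same equation. The saturated set $\{f>-1/2\}$ contains $A_0$ but not $K$, a contradiction.
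\end{proof}

We need two classical facts about continuous flows without fixed points on a $2$-torus.
\begin{itemize}
\item[(K)] If there is a closed orbit, then all $\alpha$- and $\omega$-limit sets are closed orbits. Otherwise, the flow is topologically equivalent to the suspension of a circle homeomorphism with irrational rotation number, and it is uniquely ergodic (Poincar\'e--Kneser theory; see \cite[Chapter I]{HH}).
\item[(D)] Such a circle homeomorphism is conjugate to a rotation if it is bi-Lipschitz and the logarithm of its derivative has bounded variation (Denjoy's theorem; see \cite[Chapter VI]{H79}).
\end{itemize}

\begin{proposition}\label{prop:structure}
A saturated set $A$ is invariant under the flow, and its components have pairwise disjoint closures. Each component $U\ne\T^3$ has the following properties.
\begin{itemize}
\item[(i)] There is $r_U>0$ such that, in the chart at any $z\in\partial U$, the set $U$ coincides in $\{|y|,|\sigma|<r_U\}$ with $\Omega\times\R$ for an $R$-convex set $\Omega$.
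\item[(ii)] $\partial U$ is a single Lipschitz torus, on which the flow is topologically equivalent to the suspension of an irrational rotation.
\end{itemize}
\end{proposition}

In (i), take a disc of radius $R$ that contains $\Omega$ and has $0$ on its boundary. We call the product of its boundary circle with the $\sigma$-axis, near $z$, a \emph{supporting cylinder} at $z$. This smooth surface is tangent to $V$ and has mean curvature $1/R$ at $z$.

\begin{proof}
\textbf{Step 1: Invariance.}

We have $V\cdot D\phi\ge0$ at every exterior contact with the closed set $A^c$. By Bony's invariance theorem \cite{Bo69}, $\Phi_tA\subset A$ for $t\ge0$. Since volume is preserved, $\Phi_{-t}A\setminus A$ is a null set.

Suppose that some orbit enters $A$ from outside. Use the chart at its last point outside $A$, and choose small $\tau,r>0$ with $\overline\D_r\times\{\tau\}\subset A$. The compact set
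\[
P=\{y\in\overline\D_r:(y,-\tau)\notin A\}
\]
has area zero, because $P\times(-2\tau,-\tau)\subset\Phi_{-3\tau}A\setminus A$.

For every $\Lambda>0$ there is a smooth convex $\psi$ on $\overline\D_r$ with $|\psi|\le\tau/4$, $|D\psi|\le1$, and $\Delta\psi\ge\Lambda$ on $P$. Indeed, take a smooth $\varphi>0$ with $\varphi\ge\Lambda^2$ on $P$ and with small integral. Solve $\det D^2\psi=\varphi$ in $\D_{2r}$ with zero boundary values \cite{CNS84}, and use Alexandrov's bound $|\psi|\le Cr(\int\varphi)^{1/2}$.

Maximize $\phi=\sigma+\psi(y)-2\tau|y|^2/r^2$ over $A^c\cap(\overline\D_r\times[-\tau,\tau])$. Comparison with $\phi(0,0)$ shows that the maximum point is interior to the cylinder. Its $y$-coordinate lies in $P$. At this point $V\cdot D\phi=1$ and $|D\phi|\le C$, so the plane $D\phi^\perp$ is uniformly transverse to $V$. By convexity of $\psi$, we get $\Delta_1\phi\ge C^{-1}\Lambda-C$ with $C$ independent of $\Lambda$. For large $\Lambda$ this contradicts saturation.

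\medskip
\textbf{Step 2: Convexity and local finiteness.}

Let $r_*=\tau_0^3$. Apply Lemma \ref{lem:lens} to the indicator of $A$ with $m=0$. In every chart, each component of $\{y\in\D_{r_*}:(y,0)\in A\}$ is then $R$-convex.

For $x\in A$, let $\Omega_x$ be the component containing $0$ in the chart at $x$, and let $F(x)$ be its flux. If $F(x)$ is below a uniform threshold $F_0$, then $\Omega_x$ has diameter much smaller than $r_*$. In that case holonomy carries it onto a whole component in every nearby slice. Thus $\{F=\mu\}$ is open and closed in $A$ for each $\mu<F_0$. It follows that $\inf_UF>0$ for each component $U$ of $A$. Therefore, in any slice, only finitely many components $\Omega$ belonging to $U$ meet $\D_{r_*/2}$.

\medskip
\textbf{Step 3: There is no closed orbit on the boundary.}

Locally, $\partial U$ is a finite union of sheets $\partial\Omega\times\R$. Regard different sheets as disjoint even when they touch. They then form a compact orientable surface $\Sigma$ carrying a flow without fixed points, so $\Sigma$ is a finite union of tori.

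Suppose that $\Sigma$ contains a closed orbit. Its return map is an iterate of the Poincar\'e map of a closed orbit of $V$, and it preserves the two arcs of $\partial\Omega$ at the fixed point. Their one-sided tangents are eigenvectors with positive eigenvalues. By (II), the orbit is hyperbolic. The fixed point is then isolated, so points of each arc converge to it under forward or backward iteration. Hence each side of any closed orbit in $\Sigma$ lies in its stable or unstable manifold.

By (K), the nearby orbits in $\Sigma$ converge to closed orbits in both time directions. An open piece of $\Sigma$ therefore lies in both a stable and an unstable manifold. This contradicts (III).

\medskip
\textbf{Step 4: The boundary is embedded, with dense orbits.}

The closures of two disjoint strictly convex open sets share at most one point. So the set where two sheets of $U$ touch is compact, invariant, and locally finite in each slice. It is therefore a finite union of closed orbits, and it is empty by Step 3. The same argument applies to sheets of two different components. This proves that closures are disjoint, and (i) follows by compactness.

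By (K), each boundary torus has a closed transversal whose return map has irrational rotation number. Parametrize the transversal piecewise by arclength on its projections to the convex curves $\partial\Omega$. The return map is piecewise a finite composition of restrictions of smooth diffeomorphisms to convex arcs. The unit tangent of a convex arc has bounded variation, so (D) applies.

\medskip
\textbf{Step 5: The boundary is connected.}

We use Frankel's argument \cite{F66}. Suppose that there are two boundary tori, and take a shortest path in $\overline U$ joining distinct ones. It is a segment with interior in $U$. By minimality, $U$ contains a ball tangent at each endpoint and centered on the segment. The segment is thus normal to the supporting cylinders at its endpoints.

The sum of their second fundamental forms has trace $2/R>0$. Hence some nearby parallel segment between the two cylinders is strictly shorter. It contains a path in $\overline U$ joining the two tori, a contradiction.
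\end{proof}

\subsection{The flow is slow outside $O_s$}

\begin{proposition}\label{prop:slow}
Every invariant probability measure $\mu$ on $O_s^c$ satisfies $\int p\cdot V\,d\mu\le s$.
\end{proposition}

\begin{proof}
Otherwise there is an ergodic $\mu$ on $O_s^c$ with $\int p\cdot V\,d\mu>s+2\delta$ for some $\delta>0$. Let $x\in O_s^c$ be a point whose backward averages of $p\cdot V$ converge to this integral.

\medskip
\textbf{Step 1: The orbit of $x$ lies on the boundary of a component of $O_s$.}

Let $x_j=\Phi_{-j}x$ and $I_j=\int_0^1p\cdot V(\Phi_\sigma x_j)\,d\sigma$. Let $P_j$ be the holonomy from the slice at $x_j$ to the slice at $x_{j-1}$. Given a small $\tau$, choose $r>0$ so that $P_j(\overline\D_r)\subset\overline\D_{\tau^3}$ for all $j$.

For $n\ge1$, define continua $\Gamma_n,\dots,\Gamma_0\subset\overline\D_r$ containing $0$, with $\Gamma_j$ in the slice at $x_j$. Start with $\Gamma_n=\overline\D_r$. If $P_j\Gamma_j\subset\overline\D_r$, let $\Gamma_{j-1}=P_j\Gamma_j$. Otherwise choose $y\in P_j\Gamma_j$ with $|y|=r$, and let $\Gamma_{j-1}=\overline{\lens(0,y)}$. Since holonomy preserves flux, the fluxes of these sets are bounded below independently of $n$.

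By \eqref{eq:stationary}, \eqref{eq:transport}, the Lipschitz bound in time and Lemma \ref{lem:lens},
\[
\min_{\Gamma_{j-1}}w^b(\cdot,t+1)\ge\min_{\Gamma_j}w^b(\cdot,t)+I_j-C\tau\qquad\text{for all }t\ge0.
\]
Fix $\tau$ with $C\tau\le\delta$. Starting on $\Gamma_j$ at time $0$, we get $w^b(\cdot,j)\ge I_1+\dots+I_j-\delta j$ on $\Gamma_0$, for every $j\le n$.

Let $\Gamma$ be a subsequential Hausdorff limit of $\Gamma_0$ as $n\to\infty$. It is a continuum containing $0$ and another point, and
\begin{equation}\label{eq:fast}
w^b(\cdot,t)\ge(s+\delta)t-C\quad\text{for all }t\ge0
\end{equation}
holds on $\Gamma$. Take $y\in P_0\Gamma\setminus\{0\}$. By Lemma \ref{lem:lens} and \eqref{eq:transport}, the bound \eqref{eq:fast} also holds on $\lens(0,y)\times(0,\tau)$ in the chart at $\Phi_1x$. This connected open set lies in a component $U$ of $O_s$. Hence the orbit of $x$ lies in $\partial U$.

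\medskip
\textbf{Step 2: A backward invariant set reaches outside $\overline U$.}

By unique ergodicity, for some $T$ all time-$T$ averages of $p\cdot V$ on $\partial U$ exceed $s+\delta$. The same holds near $\partial U$.

The suspension structure gives a continuous map $\partial U\to\R/\mathbb Z$ that increases strictly along orbits. Approximate it by a smooth map defined near $\partial U$, and average along the flow for unit time. We obtain a smooth map $\vartheta$ with $V\cdot D\vartheta>0$ near $\partial U$. The surface $\{\vartheta=0\}$ meets $\partial U$ in a finite union $\gamma$ of circles. Its return map $P$ is defined near $\gamma$ and preserves flux.

Let $N$ be the set of points of $\{\vartheta=0\}\setminus U$ within distance $\epsilon$ of $\gamma$. Let $K_n$ be the union of the components of
\[
\{z:P^{-j}z\in N\text{ for }0\le j\le n\}
\]
that meet $\gamma$, and let $K=\bigcap_nK_n$. Each $K_n$ contains a one-sided neighborhood of $\gamma$, so it has positive flux.

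Following Birkhoff \cite{B22}, we claim that $K\ne\gamma$. Otherwise $PK_n\subset N$ for some $n$. Then $PK_n\subset K_{n+1}\subset K_n$, and inductively $P^jK_n\subset K_{n+j}$. Thus $K$ has positive flux, which contradicts $K=\gamma$.

For small $\epsilon$, backward orbits from $K$ remain close to $\partial U$. By \eqref{eq:transport}, the bound \eqref{eq:fast} holds on $\Phi_\sigma K$ for $|\sigma|\le1$.

\medskip
\textbf{Step 3: Derive a contradiction.}

Take $z\in K\setminus\gamma$, so that $z\notin\overline U$. Use the chart at a nearest point of $\gamma$, and let $y_0$ be the $y$-coordinate of $z$. The component of $K$ through $z$ contains a circle of $\gamma$. Hence a subcontinuum through $z$ projects onto a continuum in $\D_{\tau_0^3}$ joining $y_0$ to a point $y_1$ with $|y_1-y_0|=r'$. Here $r'<r_U/4$ is small and independent of $\epsilon$.

By Lemma \ref{lem:lens} and \eqref{eq:transport}, $\lens(y_0,y_1)\times(0,\tau_0)\subset O_s$. The points $y_0,y_1$ are within $C\epsilon$ of the convex set $\Omega$ in Proposition \ref{prop:structure}(i), and so is their midpoint. The lens contains a disc of radius $C^{-1}r'^2$ about that midpoint. For small $\epsilon$ it therefore meets $\Omega$, and $\lens(y_0,y_1)\times(0,\tau_0)\subset U$. By invariance $z\in\overline U$, a contradiction.
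\end{proof}

\subsection{Comparison with a margin}

Fix $c\in\R$. A \emph{subcorrector} on an open subset of $\T^3$ is an upper semicontinuous function $v$ with values in $[-\infty,\infty)$ such that $v(x)+ct-p\cdot x$ is a subsolution of \eqref{eq:u}, with laminar speed $a$.

There is $c_0>0$ such that a subcorrector defined near $\overline B_r(x)$, with $r\le1$, satisfies
\begin{equation}\label{eq:ancestor}
\max_{x'\in\overline B_r(x)}\big(v(x')-p\cdot x'\big)\ge v(x)-p\cdot x+ch\qquad\text{for }0<h\le c_0r^2.
\end{equation}
To see this, minimize $|x'-x|^2+t/(2c_0)$ over the points of $\overline B_r(x)\times[0,h]$ where $v(x')+ct-p\cdot x'$ is at least the right-hand side. The minimum is at most $r^2/2$, so $x'$ is interior. If $t>0$, the subsolution test gives $1/(2c_0)\le2\|V\|_\infty+2a+4d$, which is false for small $c_0$.

On $\T^3\times\R$, with variables $(x,\ell)$, write $\nabla=D_x+p\,\partial_\ell$. A nonnegative $C^2$ function $\rho$ is a \emph{margin} on $\cE\subset\T^3\times\R$ if, at every point of $\cE$,
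\begin{equation}\label{eq:margin}
\rho\le\eta_0,\qquad|\nabla\rho|^2\le\eta_0\rho,\qquad\|\nabla^2\rho\|\le\eta_0,\qquad V\cdot\nabla\rho-c\,\partial_\ell\rho\le-\|DV\|_\infty\rho.
\end{equation}
The constant $\eta_0=\eta_0(a,b,d)\le1$ is fixed in the next proof. For $s'<c$, set
\[
\cD(x,\ell,y,t)=\ell-p\cdot x+s't-u^b(y,t),\qquad x,y\in\R^3.
\]
This function is unchanged by simultaneous integer translations of $x$ and $y$.

\begin{lemma}\label{lem:margin}
Let $\cE\subset\T^3\times\R$ be closed, nonempty and bounded above in $\ell$, and let $\rho$ be a margin on $\cE$. Call a point of $\cE$ \emph{regular} if, near that point, $\cE$ is the hypograph of a subcorrector. Then the maximum of $\cD$ over
\[
(x,\ell)\in\cE,\qquad|y-x|\le\rho(x,\ell),\qquad0\le t\le T
\]
is attained at some point where $t=0$ or $(x,\ell)$ is not regular.
\end{lemma}

\begin{proof}
The maximum exists because $w^b$ is bounded for $t\le T$. Suppose that every maximizer is regular and has $t>0$. Let $\zeta=|y-x|-\rho(x,\ell)$, and maximize
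\[
\cD-\epsilon^{-1}\zeta_+^4-\epsilon(T-t)^{-1}
\]
over $(x,\ell)\in\cE$, $y\in\R^3$ and $t\in[0,T)$. As $\epsilon\to0$, the maximizers $(x_0,\ell_0,y_0,t_0)$ accumulate at maximizers of the original problem, and $\epsilon^{-1}\zeta_+^4\to0$. For small $\epsilon$, the point $(x_0,\ell_0)$ is thus regular and $t_0>0$.

Substitute $\ell=\ell_0+p\cdot(x-x_0)-c(t-t_0)$. Near $(x_0,t_0)$, the condition $(x,\ell)\in\cE$ defines a closed superlevel set $E$ of a subsolution. The function
\[
1_E(x,t)-u^b(y,t)-\phi(x,y,t),\qquad\phi=\epsilon^{-1}\zeta_+^4+(c-s')t+\epsilon(T-t)^{-1},
\]
has a local maximum at $(x_0,y_0,t_0)$. Note that $\phi\in C^2$, since $\zeta_+\le|y-x|$. For each $\nu>0$, the Crandall--Ishii lemma \cite[Theorem 8.3]{CIL92} gives matrices $X,X'$ with $\mathrm{diag}(X,-X')\le D^2\phi+\nu(D^2\phi)^2$ and
\begin{equation}\label{eq:CI}
\phi_t+V(x_0)\cdot D_x\phi+V(y_0)\cdot D_y\phi\le\cB_a^*(D_x\phi,X)-(\cB_b)_*(-D_y\phi,X'),
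\end{equation}
where the stars denote semicontinuous envelopes.

If $\zeta\le0$, the spatial derivatives of $\phi$ vanish up to second order and $X\le0$. Then \eqref{eq:CI} gives $c\le s'$, which is false.

So $\zeta>0$. Put $\mu=4\zeta^3/\epsilon$ and $e=(y_0-x_0)/|y_0-x_0|$. Then $D_x\phi=-\mu(e+\nabla\rho)$ and $D_y\phi=\mu e$. Choose orthonormal bases $\xi_1,\xi_2$ of $(e+\nabla\rho)^\perp$ and $\xi_1',\xi_2'$ of $e^\perp$ with $|\xi_i-\xi_i'|\le C|\nabla\rho|$. The derivative of $\zeta$ in the direction $(\xi_i,\xi_i')$ vanishes. For small $\nu$, it follows from \eqref{eq:margin} and $|y_0-x_0|>\rho$ that
\[
X\xi_i\cdot\xi_i-X'\xi_i'\cdot\xi_i'\le\mu\left(\frac{|\xi_i-\xi_i'|^2}{|y_0-x_0|}+\|\nabla^2\rho\|+\eta_0\right)\le C\eta_0\mu,
\]
with an absolute constant $C$. Also $|D_x\phi|\le(1+\eta_0)\mu$. We fix $\eta_0$ so small that $(a+2Cd)\eta_0\le b-a$. Then the right-hand side of \eqref{eq:CI} is nonpositive.

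By the last condition in \eqref{eq:margin}, the left-hand side is at least
\[
c-s'-\mu\|DV\|_\infty\big(|y_0-x_0|-\rho\big)=c-s'-4\|DV\|_\infty\epsilon^{-1}\zeta^4.
\]
This is positive for small $\epsilon$, a contradiction.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
If $c>s$, then $w^a(x,t)-ct$ is bounded above on $O_s^c\times[0,\infty)$.
\end{proposition}

\begin{proof}
We may assume that $O_s\ne\T^3$.

\medskip
\textbf{Step 1: Reduce to finitely many components.}

By Proposition \ref{prop:slow} and the compactness of $O_s^c$, there are $T_0,\delta>0$ such that the backward time-$T_0$ averages of $p\cdot V$ are below $c-\delta$ near $O_s^c$. The smooth function
\[
g(x)=\frac1{T_0}\int_0^{T_0}\!\!\int_{-t}^0p\cdot V(\Phi_\sigma x)\,d\sigma\,dt
\]
then satisfies
\begin{equation}\label{eq:g}
p\cdot V-V\cdot Dg\le c-\delta\quad\text{near }O_s^c.
\end{equation}

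No subcorrector $v$ on $\T^3$ can have $\max v=0$ and $v=-\infty$ on $O_s$. Indeed, by \eqref{eq:g}, the function $\eta e^{\beta(\ell-g(x))}$ would be a margin on its hypograph for $\beta$ large and then $\eta$ small. All points of the hypograph are regular. Lemma \ref{lem:margin}, with $s'\in(s,c)$, would give $w^b\ge s't-C$ on a ball centered in $O_s^c$. This contradicts the definition of $O_s$.

Consequently, there is a finite union $O'$ of components of $O_s$ such that \eqref{eq:g} holds on $Y:=\T^3\setminus O'$ and
\begin{equation}\label{eq:none}
\text{every subcorrector on $\T^3$ that equals $-\infty$ on $O'$ is identically $-\infty$.}
\end{equation}
For if \eqref{eq:none} failed along an exhaustion of $O_s$, we could normalize the subcorrectors to have maximum $0$ and take their upper relaxed limit. By Proposition \ref{prop:structure}, $Y$ is the closure of its interior $Y^\circ$.

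\medskip
\textbf{Step 2: Introduce traveling subsolutions from the contrary assumption.}

Suppose that $M_k:=\max_{Y\times[0,k]}(w^a-ct)\to\infty$. Let
\[
v_k(x)=\max_{0\le t\le k}\big(w^a(x,t)-ct\big)-M_k.
\]
Then $v_k$ is continuous and $\max_Yv_k=0$. It is a subcorrector on $\{v_k>-M_k\}$, because there the maximum is attained at a positive time.

Pass to a subsequence whose hypographs converge to the hypograph of a function $v:\T^3\to[-\infty,\infty]$; see \cite[Theorem 8.5]{DM93}. This means that $\limsup v_k(x_k)\le v(x)$ whenever $x_k\to x$, and that $v_k(x_k)\to v(x)$ for some sequence $x_k\to x$. On $Y^\circ$, the function $v$ is a subcorrector and $v\le0$. By \eqref{eq:none}, $O'$ is nonempty.

\medskip
\textbf{Step 3: The set $Z:=\{x\in Y^\circ:v(x)>-\infty\}$ is nonempty.}

Suppose that $Z=\emptyset$. Let $\zeta=\dist(\cdot,O')$ and $\Theta_k(\zeta)=\Lambda\sqrt\zeta+\theta_k\log\zeta$, where $\Lambda$ is a large constant. Choose $\theta_k\in(0,1/k)$ so small that the maximum of $v_k-g+\Theta_k(\zeta)$ over $Y^\circ$ is at least $-\|g\|_\infty-1$. At a maximum point $x_k$, the value $v_k(x_k)$ is bounded below independently of $k$. Hence $\zeta_k:=\zeta(x_k)\to0$.

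At a point of $\partial O'$ nearest to $x_k$, take the supporting cylinder that is normal to the segment to $x_k$. Let $\psi$ be the distance to this cylinder. Near $x_k$, the function $\psi$ is smooth and $\psi\le\zeta$. At $x_k$ we have
\[
\psi=\zeta_k,\quad|D\psi|=1,\quad\|D^2\psi\|\le C,\quad\Delta_1\psi=1/R+O(\zeta_k),\quad V\cdot D\psi=O(\zeta_k).
\]
Up to a constant, $\phi=g-p\cdot x-\Theta_k(\psi)$ touches $v_k-p\cdot x$ from above at $x_k$.

Let $\lambda_k=\Theta_k'(\zeta_k)$. Then $\lambda_k\to\infty$, $\lambda_k\zeta_k\to0$, and $|\Theta_k''(\zeta_k)|\le\lambda_k/\zeta_k\le4\lambda_k^3/\Lambda^2$. The component of $D\psi$ orthogonal to $D\phi$ is $O(1/\lambda_k)$. Therefore
\[
a|D\phi|+d\Delta_1\phi\le\lambda_k\left(a-\frac dR+\frac C{\Lambda^2}+o(1)\right),
\]
with $C$ independent of $\Lambda$. For large $\Lambda$ and $k$, this gives $\cB_a[\phi]=0$. The subsolution test becomes $c+V\cdot Dg-p\cdot V\le O(\lambda_k\zeta_k)$, which contradicts \eqref{eq:g}.

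\medskip
\textbf{Step 4: Define the first margin and the region that it ignites.}

Let $\chi_0\ge0$ be smooth and vanish exactly on $\overline{O'}$. For large $\beta_0$, the function
\[
\chi(x)=\int_\R e^{-\beta_0|\sigma|}\chi_0(\Phi_\sigma x)\,d\sigma
\]
is $C^2$ and vanishes exactly on the invariant set $\overline{O'}$. It satisfies $|V\cdot D\chi|\le\beta_0\chi$, and $|D\chi|^2\le C\chi$ because it is nonnegative. Fix $\beta$ with $\beta\delta\ge\beta_0+\|DV\|_\infty$, and set
\[
\rho_1(x,\ell)=\eta_1\chi(x)e^{2\beta(\ell-g(x))}.
\]
For small $\eta_1$, it follows from \eqref{eq:g} that $\rho_1$ is a margin on $(Y\times(-\infty,0])\cup(\overline{O'}\times\R)$. This set contains the hypograph of every $v_k$.

For $x\in Z$, let $B_x$ be the ball about $x$ of radius $\frac12\rho_1(x,v(x))$. Let $A_0=O'\cup\bigcup_{x\in Z}B_x$, and let $U$ be a component of $\sat(A_0)$ that meets $Z$. Put $O''=O'\cap U$.

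Consider a component $Q$ of $O'$. If $Q\not\subset U$, then $\overline Q\cap\overline U=\emptyset$ by Proposition \ref{prop:structure}. If $Q\subset U$, then $\partial Q\cap U$ is nonempty, since $U$ is connected and $U\ne Q$. It is also invariant and relatively open in $\partial Q$. All orbits in $\partial Q$ are dense, so $\overline Q\subset U$. Thus
\[
\overline{O''}\subset U,\qquad\partial U\subset Y^\circ,\qquad v=-\infty\text{ on }\partial U,
\]
where the last assertion holds because $Z\subset\sat(A_0)$.

Redefine $v_k$ and $v$ to be $-\infty$ outside $\overline U$. Their hypographs still converge, and $v$ is now a subcorrector on $\T^3\setminus\overline{O''}$. By \eqref{eq:none}, $O''\ne\emptyset$.

From now on, let $\zeta=\dist(\cdot,O'')$. Choose $r\in(0,1)$ such that $K:=\{\zeta\le3r\}\subset U$ and some point of $Z\cap U$ lies outside $K$. Apply Lemma \ref{lem:ignition}(ii) with \eqref{eq:component}. The resulting compact set is covered by a compact set $K'\subset O''$ and finitely many balls $B_{z_j}$ with $z_j\in Z\cap U$. Since $K'\subset O_s$, we can fix $s'\in(s,c)$ such that $w^b\ge s't-C$ on $K'$. Hence there is $C_1$ such that, for all $M\ge0$ and $t\ge0$,
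\begin{equation}\label{eq:ignite}
\begin{gathered}
w^b(\cdot,t)\ge s't-M+v(z_j)-2\ \text{ on every }B_{z_j}\\
\Longrightarrow\qquad w^b(\cdot,t)\ge s't-M-C_1\ \text{ on }K.
\end{gathered}
\end{equation}

\medskip
\textbf{Step 5: Join $v_k$ to its limit.}

Let $\rho_2(x,\ell)=\eta_2e^{\beta(\ell-g(x))}$, and define
\begin{align*}
\cE_1&=\{(x,\ell):-L_2\le\ell\le v_k(x)\},\\
\cE_2&=\{(x,\ell):\zeta(x)\ge r,\ \ell\le\min\{v(x),-L_1\}\},\\
r_i&=\min\{\rho_i(x,\ell):x\in\overline U,\ \zeta(x)\ge r,\ |\ell+L_i|\le1\}>0\qquad(i=1,2).
\end{align*}
We choose the parameters in the following order.
\begin{enumerate}
\item Take $L_1\ge2+|C_1|+\max_j|v(z_j)|$ so large that $\rho_1\le r$ for $\ell\le-L_1$.
\item Take $\eta_2$ so small that $\rho_2$ is a margin on $\cE_2$ and $\rho_2\le r_1/4$ for $\ell\le-L_1$.
\item Take $L_2\ge L_1+1$ so large that $\rho_1(\cdot,-L_2)\le r_2/4$. This is possible because $\rho_1$ decays twice as fast as $\rho_2$. Note that $r_2\le r_1\le r$.
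\item Take $h\in(0,1)$ with $h\le c_0(r_2/4)^2$, $h\|V\|_\infty\le r_2/4$ and $|c|h\le1/4$. Set $\theta=\frac14\min\{r_2,(c-s')h\}$.
\item Take $k$ so large that the following hold:
\begin{itemize}
\item $M_k>L_2$, and $v_k<-L_2$ on $\partial U$;
\item each $B_{z_j}$ lies in the ball $B_{\rho_1(x,\ell)}(x)$ for some $(x,\ell)\in\cE_1$ with $\ell\ge v(z_j)-1$;
\item each point with $-L_2\le\ell\le0$ in the hypograph of one of $v_k,v$ is within $\theta$ of the hypograph of the other.
\end{itemize}
\end{enumerate}
A nonregular point of $\cE_1$ has $\ell=-L_2$. A nonregular point of $\cE_2$ has $\zeta=r$ or $\ell=-L_1$.

Let $M(T)$ be the larger of the two maxima in Lemma \ref{lem:margin}, for $(\cE_1,\rho_1)$ and $(\cE_2,\rho_2)$.

\medskip
\textbf{Claim: $M(T)\le\max\{0,M(1)\}$ for every $T$.}

\medskip
Suppose that $M=M(T)$ is larger. By the choice of $k$, the hypothesis of \eqref{eq:ignite} holds for all $t\le T$. By Lemma \ref{lem:margin}, $M=\cD(x,\ell,y,t)$, where $t>1$, the point $(x,\ell)$ is nonregular in some $\cE_i$, and $|y-x|\le\rho_i(x,\ell)$. In particular, $\ell\le-L_1$ and $|y-x|\le r$.

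If $\zeta(x)\le2r$, then $y\in K$. By \eqref{eq:ignite},
\[
M=\ell+p\cdot(y-x)+s't-w^b(y,t)\le-L_1+1+M+C_1<M,
\]
which is impossible.

If $\zeta(x)>2r$, let $i'$ be the other index. Then $\ell=-L_{i'}$ and $|y-x|\le r_{i'}/4$. We now move to a point of $\cE_{i'}$. When $i=2$, first apply \eqref{eq:ancestor} to $v$ with radius $r_2/4$, and then pass to a nearby point of the hypograph of $v_k$. When $i=1$, first pass to a nearby point of the hypograph of $v$, and then apply \eqref{eq:ancestor}. In both cases we obtain $(x',\ell')\in\cE_{i'}$ with
\[
|x'-x|\le r_2/2,\qquad|\ell'-\ell|\le1,\qquad\ell'-p\cdot x'\ge\ell-p\cdot x+ch-2\theta.
\]
The point $y'=\Phi_{-h}y$ satisfies $|y'-x'|\le r_{i'}\le\rho_{i'}(x',\ell')$, and $u^b(y',t-h)\le u^b(y,t)$. Therefore
\[
M\ge\cD(x',\ell',y',t-h)\ge M+(c-s')h-2\theta>M.
\]
This proves the claim.

\medskip
\textbf{Step 6: Derive a contradiction.}

By the claim and \eqref{eq:ignite}, $w^b\ge s't-C$ on $K$ for all $t\ge0$. Thus the interior of $K$ lies in $O_s$. But it contains $\partial O''$, which is nonempty and is disjoint from $O_s$, because $O''$ is a finite union of components of $O_s$. This contradiction shows that $M_k$ is bounded.
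\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $x$, apply Proposition \ref{prop:upper} with $s=\overline H_b(x)$ and let $c\downarrow s$. This gives \eqref{eq:order}.

The function $I(a)=\int_{\T^3}\overline H_a$ is therefore nondecreasing, and
\[
I(a)\le\int_{\T^3}\liminf_{t\to\infty}\frac{w^a}t\le\int_{\T^3}\limsup_{t\to\infty}\frac{w^a}t\le I(a+).
\]
Outside the countable set of jumps of $I$, these are equalities, and $w^a/t\to\overline H_a$ almost everywhere. Since $|w^a|\le C_0t$, the convergence also holds in $L^q(\T^3)$ for $q<\infty$, and $S(t)$ converges. The last assertions follow from Lemma \ref{lem:ignition}(i) and Proposition \ref{prop:structure}, as $b>0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
Let $T=t/\varepsilon$. The function in the statement equals $t\,(\overline H_a-w^a(\cdot,T)/T)(x/\varepsilon)$. Both claims follow from periodicity and the convergence in $L^q(\T^3)$.
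\end{proof}

\section{A flow without a bulk burning velocity}\label{sec:example}

The flow is a swirl around a core with no horizontal motion, together with a narrow vertical jet at the edge of the core. The rotation slows down toward the core, except at a sparse sequence of radii where a slow circle surrounds a much faster one. The slow circle lingers in the jet and passes its lead inward by burning. The faster circle then carries that lead around the core. This works only on the time scale of the slow circle. Producing divergence from mechanisms at separated scales is an idea familiar from dynamic programming \cite{LS92} and stochastic homogenization \cite{Z17}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Rescaling time replaces $(a,d,AV)$ by $(a/A,d/A,V)$ and divides the speeds by $A$. So we may take $A=1$, with $a\le\lambda d$ and $a+d$ sufficiently small depending on $V$. Let $r_0=\min\{1/20,1/(4\lambda)\}$ and $\kappa=r_0^2$. Fix $\alpha\in(0,r_0/2)$ with $9\sqrt\alpha+32\pi\alpha\le\kappa/N$.

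\medskip
\textbf{Step 1: Construct the flow.}

Write $x=(x',x_3)$ with $x'\in[-\frac12,\frac12]^2$, and let $(r,\theta)$ be the polar coordinates of $x'$. For $r>r_0$, put $z=1/(r-r_0)$. Let $z_j=4^j$, using only those $j$ for which $z_j\ge2+2/r_0$. Take $\beta\in C_c^\infty((-1,1);[0,1])$ with $\beta(0)=1$, and set
\[
\varphi(z)=z+B\sum_j\beta(z-z_j),\qquad e^B=8\pi e/\alpha^2.
\]
Let $\omega(r)$ vanish for $r\le r_0$ and for $r\ge3r_0$, equal $e^{-\varphi(z)}$ on $(r_0,2r_0]$, and interpolate smoothly in between. It is smooth at $r_0$, since $\varphi\ge z$ and all derivatives of $\varphi$ are bounded.

Choose smooth cutoffs $F(\theta),\chi(r)\in[0,1]$ as follows. Let $F=1$ for $|\theta|\le\alpha/2$ and $F=0$ for $\alpha\le|\theta|\le\pi$. Let $\chi=1$ on $[r_0,3r_0/2]$, with support in $(r_0-\alpha,2r_0)$. With $q=(\frac13,\frac13)$, define $V=(V',f)$ by
\[
V'=\omega(r)\,x'^\perp+k(x')\,(x'-q)^\perp,\qquad f=\chi(r)F(\theta)+\alpha-k(x').
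\]
Here $k\ge0$ is smooth, radial about $q$, maximal at $q$ and supported in $B_{1/10}(q)$. It is normalized so that $\int f=0$.

The field $V$ is divergence-free and has mean zero. Where $k=0$, we have $f\ge\alpha$. Where $k>0$, the field $V'$ vanishes only at $q$, and $f(q)<0$. So $V$ has no zeros.

The function $w=w^a$ is independent of $x_3$ and solves
\begin{equation}\label{eq:planar}
w_t+V'\cdot Dw-f=\cB[w]:=\left(a\sqrt{1+|Dw|^2}+d\Delta w-d\,\frac{D^2w\,Dw\cdot Dw}{1+|Dw|^2}\right)_+
\end{equation}
on $\T^2$, with $w(\cdot,0)=0$.

\medskip
\textbf{Step 2: Fast times.}

Let $r_j$ and $r_j'<r_j$ be the radii corresponding to $z_j$ and $z_j+1$. Let $T_j=\frac\alpha4e^{z_j+B}$. Up to time $T_j$, the circle $r=r_j$ turns by at most $\alpha/4$. By \eqref{eq:transport},
\[
w(\cdot,t)\ge t\quad\text{on the arc }\{r=r_j,\ |\theta|\le\alpha/4\},\quad\text{for }t\le T_j.
\]
For large $j$, we have $|V'|\le a/2$ and $f\ge0$ in $\D_{r_j}$. Fix $\Lambda>2(C_0+d)/a$. Let $\zeta=x_1-r_j\cos(\alpha/4)$ and $\phi=\Lambda\zeta-1/\zeta$. In the cap $\D_{r_j}\cap\{\zeta>0\}$ we have $\phi'\ge\Lambda$ and $|\phi''|/(1+\phi'^2)\le2\zeta\le1$. Hence
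\[
V'\cdot D\phi-f-\cB[\phi]\le-a\Lambda/2+d<-C_0.
\]
By \eqref{eq:stationary}, the minimum of $w(\cdot,t)-\phi$ over the cap is attained on the arc. At the point $(r_j',0)$, the value of $\zeta$ tends to $r_0(1-\cos(\alpha/4))>0$ as $j\to\infty$. So $w((r_j',0),t)\ge t-C$ for $t\le T_j$, with $C$ independent of $j$.

The circle $r=r_j'$ has period $2\pi e^{z_j+1}=\alpha T_j$. By \eqref{eq:transport}, $w(\cdot,T_j)\ge(1-\alpha)T_j-C$ on this whole circle. The same minimum argument with $\phi=\Lambda x_1$ extends the bound to $\D_{r_0}$.

The complement of $\D_{r_0}$ is invariant. The integral of $f$ over it equals $-\int_{\D_{r_0}}f\ge-2\alpha\pi r_0^2$. Integrating \eqref{eq:transport} over this complement, we conclude that
\[
\limsup_{t\to\infty}S(t)\ge(1-3\alpha)\pi r_0^2\ge\kappa.
\]

\medskip
\textbf{Step 3: A supersolution outside the core.}

Let $\overline F\le\alpha$ be the mean of $F$. Let $g(\theta)$ be a periodic primitive of $F-\overline F$ with $\alpha\le g\le3\alpha$. Take $\beta_1\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and define
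\[
h(z)=B_1\int_0^ze^\xi\sum_j\beta_1(\xi-z_j)\,d\xi,\qquad W=3\alpha t+\chi(r)g(\theta)e^{\varphi(z)}+h(z).
\]
The function $W$ is smooth and nonnegative on $\T^2\setminus\overline\D_{r_0}$, and it tends to $+\infty$ as $r\downarrow r_0$. Moreover,
\[
W_t+V'\cdot DW-f=3\alpha+\chi(F-\overline F)-f\ge\alpha.
\]

Choose $B_1$ so large that $W_z\ge\alpha e^z$ for $z\ge2/r_0$. All first and second derivatives of $W$ in $(z,\theta)$ are $O(e^z)$. Since $\partial_r=-z^2\partial_z$,
\[
W_r\le-\alpha z^2e^z,\qquad W_{rr}=O(z^4e^z),\qquad W_{r\theta}=O(z^2e^z),\qquad W_\theta,W_{\theta\theta}=O(e^z).
\]
The unit normal to the graph of $W$ is thus horizontal and radial up to $O(z^{-2})$. In the curvature term of \eqref{eq:planar}, the coefficients of $W_{rr}$ and $W_{r\theta}$ are accordingly $O(z^{-4})$ and $O(z^{-2})$. Using $a\le\lambda d$, we get
\[
\cB[W]\le d\,|W_r|\left(\lambda-\frac1r+O(z^{-2})\right)_+=0\qquad\text{for }z\ge z_*,
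\]
where $z_*$ does not depend on $a$ or $d$. In the remaining region the derivatives of $W$ are bounded, so $\cB[W]\le C(a+d)\le\alpha$ when $a+d$ is small. Hence $W$ is a classical supersolution, and $w\le W$ outside $\overline\D_{r_0}$.

\medskip
\textbf{Step 4: Slow times.}

Let $T=\sqrt\alpha\,e^{2z_j}$, and let $Q$ be the disc $\{r<r_0+1/(2z_j)\}$. Outside $Q$, for large $j$, we have $e^\varphi\le e^{2z_j}$ and $h\le B_1e^{z_j+2}$. By Step 3,
\[
w\le7\sqrt\alpha\,T\quad\text{outside }Q,\quad\text{for }t\le T.
\]
Inside $Q$, we have $|V'|\le e^{-2z_j}=\sqrt\alpha/T$. Let $\varrho=|x'-(r_0,0)|$. For large $j$, we have $\varrho\le3r_0$ in $Q$, and $f=\alpha$ in $Q\cap\{\varrho\ge2\alpha\}$. Set
\[
\zeta=\varrho-2\alpha-\sqrt\alpha\,t/T,\qquad\widetilde W=7\sqrt\alpha\,T+2\alpha t+1/\zeta\quad\text{on }\{\zeta>0\}.
\]
Then $\widetilde W_t+V'\cdot D\widetilde W-f\ge\alpha$ in $Q$. Since $a\le d/\varrho$ there, for small $a+d$ we also have
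\[
\cB[\widetilde W]\le\left(a+\Big(a-\frac d\varrho\Big)\zeta^{-2}+\frac{2d\,\zeta^{-3}}{1+\zeta^{-4}}\right)_+\le a+d\le\alpha.
\]
Comparison in $Q\cap\{\zeta>0\}$ gives $w\le\widetilde W$ for $t\le T$. Thus $w(\cdot,T)\le9\sqrt\alpha\,T+\alpha^{-1/2}$ wherever $\varrho\ge4\sqrt\alpha$. On the remaining disc, whose area is $16\pi\alpha$, we use $w\le(\max f+a)t\le2t$. Letting $j\to\infty$ yields
\[
\liminf_{t\to\infty}S(t)\le9\sqrt\alpha+32\pi\alpha\le\kappa/N.
\]

Finally, the integral of $x_3-G^\varepsilon(x,t)$ over the unit cube is $tS(t/\varepsilon)+o(1)$. It has no limit as $\varepsilon\to0$, which proves the last assertion.
\end{proof}

\end{document}
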